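\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{Ward's Divisibility Conjecture and the Extension of Griesmer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ward's conjecture on linear codes meeting the Griesmer bound: if such a code is defined over a field of order $q$ and characteristic $p$, and $p^e\ge q$ divides its minimum distance, then $p^{e+1}/q$ divides all its weights. We obtain a divisor that is often larger than the conjectured one, and show that it is best possible for every $q$. We also prove that a Griesmer code whose minimum distance lies slightly below a multiple of a large power of $q$ is a punctured divisible Griesmer code. The proof represents binomial coefficients of the weights by Reed--Muller polynomials of low degree. These polynomials yield a divisible extension of the code, and divisibility then rounds up its minimum distance.
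\end{abstract}

\section{Introduction}

The Griesmer bound was found by Griesmer \cite{Griesmer} for binary codes, and by Solomon and Stiffler \cite{SS} for codes over any finite field. It is the basic lower bound on the length of a linear code of small dimension and large distance. Simplex codes, first-order Reed--Muller codes, the ternary Golay codes and the codes of maximal arcs and ovoids all attain it. No classification of the codes attaining it is known, so arithmetic restrictions on their weights are among the main tools for deciding whether they exist.

In what follows, $p$ is a prime and $q=p^h$. An $[n,k,d]_q$ code is a $k$-dimensional subspace of $\F_q^n$, $k\geq1$, with minimum Hamming weight $d$. The Griesmer bound reads
\begin{equation}\label{griesmer}
n\ge g_q(k,d):=\sum_{i=0}^{k-1}\left\lceil \frac{d}{q^i}\right\rceil ,
\end{equation}
and a code with $n=g_q(k,d)$ is a \emph{Griesmer code}. A code is \emph{$\Delta$-divisible} if $\Delta$ divides the weight of each of its codewords.

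Dodunekov and Manev \cite{DM} showed that a binary Griesmer code with $2^e\mid d$ is $2^e$-divisible, and Ward \cite{Ward1998} proved the same statement for every prime field. It fails over other fields: the $[6,3,4]_4$ hexacode has words of weight $6$. Ward proposed that at most a factor $q/p$ is ever lost (see \cite{Ward1998,Ward2001,DHX}).

\begin{conjecture}
Let $\C$ be an $[n,k,d]_q$ Griesmer code. If $p^e\mid d$ and $p^e\ge q$, then $\C$ is $(p^{e+1}/q)$-divisible.
\end{conjecture}

Ward \cite{Ward1998} established the case $p^e=q$. Hill and Ward \cite{HW} treated dimension three by the polynomial method. Landjev and Vandendriessche \cite{LV} extended their result to minihypers with the parameters of a sum of hyperplanes, which correspond to the case $q^{k-2}\mid d$. For unrestricted $q$ and $k$, the best results known to us are those of Deng, Huang and Xiang \cite{DHX}. They obtained the divisor $p^t$ when $q^t\mid d$, and the divisor $\lceil p^{e-(h-1)(q-2)}\rceil$ when $p^e\mid d$.

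A related question is whether a Griesmer code can be lengthened to a Griesmer code of larger minimum distance. The extension theorems of Hill and Lizak \cite{HL} and of Landjev, Rousseva and Storme \cite{LRS} assume that the weights lie in prescribed residue classes. Classification theorems such as those of Hamada \cite{Hamada} also give extensions, but they restrict all the $q$-adic digits of $d$.

The following theorem addresses both questions.

\begin{theorem}\label{mainth}
Let $D$ be a positive multiple of $q$. Define $t\ge1$ and $1\le a\le q-1$ by
$D\equiv aq^t\pmod{q^{t+1}}$, and let $\Delta$ be the least power of $p$ greater than $aq^{t-1}$. Let $\C$ be an $[n,k,d]_q$ Griesmer code with
\begin{equation}\label{window}
D-aq^{t-2}\le d\le D .
\end{equation}
Then $\C$ is obtained by deleting $g_q(k,D)-n$ coordinates from a $\Delta$-divisible Griesmer code of dimension $k$ and minimum distance $D$. In particular, every Griesmer code of minimum distance $D$ is $\Delta$-divisible.
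\end{theorem}

The conjecture follows from the case $d=D$. Indeed, if $p^e\mid D$, then $p^e\mid aq^t$. Hence $\Delta>p^e/q$, and so $p^{e+1}/q$ divides $\Delta$.

The theorem goes beyond the conjecture in two ways. First, $\Delta$ depends on the size of the digit $a$, not on the power of $p$ dividing it, and can exceed the conjectured divisor by a factor $q/p$. No further improvement in terms of $q$, $t$ and $a$ is possible: for all values of these parameters, we construct a Griesmer code $\C$ with $d\equiv aq^t\pmod{q^{t+1}}$ and
\begin{equation}\label{sharp}
\gcd\{\wt(\mathbf c):\mathbf c\in\C\}=\Delta .
\end{equation}
Table~\ref{table1} gives some values. Second, the extension statement assumes nothing about the other weights of $\C$, its dimension, or the higher digits of $d$. To our knowledge it is new for prime fields as well.

\begin{table}[htbp]
\centering
\caption{Divisors of Griesmer codes with $d\equiv aq^t \pmod{q^{t+1}}$.}
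\label{table1}
\begin{tabular}{cccccc}
\hline
$q$ & $t$ & $a$ & From \cite{DHX} & Conjectured & Theorem~\ref{mainth}\\
\hline
8 & 1 & 4 & 2 & 8 & 8\\
8 & 2 & 1 & 4 & 16 & 16\\
8 & 3 & 7 & 8 & 128 & 512\\
9 & 3 & 4 & 27 & 243 & 729\\
16 & 2 & 5 & 4 & 32 & 128\\
\hline
\end{tabular}
\end{table}

The last step of the proof uses a rounding argument as in the disproof of Charpin's conjecture by Zheng, Yang, Zhang, Yan and Xiong \cite{ZYZYX}, who trace it to Kasami and Tokura \cite{KT}. They place a BCH code in a punctured generalized Reed--Muller code of low order. Low degree gives divisibility by Ax's theorem \cite{Ax}, and divisibility rounds the BCH bound up to the next admissible weight.

We also pass from low degree to divisibility and then round up. Ax's theorem does not apply directly, because the coordinates of a Griesmer code form an unknown multiset. We place the functions $\mathbf c\mapsto\binom{\wt(\mathbf c)}{i}\bmod p$, instead of the codewords, in Reed--Muller codes. They are represented by symmetric functions of $(q-1)$th powers of linear forms, a device familiar from the study of arcs in planes \cite{BBM,BHLW,HW}. Certain of these symmetric functions have more linear factors than their degree allows, and so vanish. A lemma of Serre \cite{Serre} then produces the missing coordinates.

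Section~\ref{preliminaries} sets up the notation and the facts about Griesmer codes that we need. Section~\ref{auxiliary} contains three lemmas on polynomials, and Section~\ref{mainresult} proves Theorem~\ref{mainth}. Section~\ref{conclusion} states a remaining question. The codes satisfying \eqref{sharp} are constructed in the Appendix.

\section{Preliminaries}\label{preliminaries}

\subsection{Codes and linear forms}

Let $R=\F_q[X_1,\ldots,X_k]$. A \emph{linear form} always has its coefficients in $\F_q$. After choosing a generator matrix, we can write an $[n,k,d]_q$ code as
\begin{equation*}
\C=\{(\ell_1(\x),\ldots,\ell_n(\x)):\x\in\F_q^k\},
\end{equation*}
where $\ell_1,\ldots,\ell_n\in R$ are linear forms. We write $\wt_\C(\x)$ for the weight of the codeword given by $\x$. In a Griesmer code no $\ell_i$ is zero, since deleting it would contradict \eqref{griesmer}.

A \emph{point} is a class of nonzero linear forms under multiplication by $\F_q^*$. There are $\theta_k=(q^k-1)/(q-1)$ points. We choose a representative $\ell_P$ of each point $P$; the polynomial $\ell_P^{q-1}$ does not depend on this choice. The \emph{multiplicity} $\mu(P)$ is the number of indices $i$ with $\ell_i\in P$.

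For $k\ge2$, restrict $\x$ to the hyperplane $\ell_P=0$ and delete the $\mu(P)$ coordinates belonging to $P$. The resulting \emph{shortened code} $\C_P$ has length $n-\mu(P)$, dimension $k-1$, and minimum distance at least $d$.

\subsection{Points of maximum multiplicity}

Put $s_i=\lceil d/q^i\rceil$. We call a point $P$ of an $[n,k,d]_q$ Griesmer code $\C$ \emph{full} if $\mu(P)=s_{k-1}$, and denote the number of full points by $z(\C)$. The first two parts of the next proposition are standard; see, e.g., \cite{Ward1998}.

\begin{proposition}\label{properties}
Let $\C$ be an $[n,k,d]_q$ Griesmer code.
\begin{enumerate}
\item Every point has multiplicity at most $s_{k-1}$, and $z(\C)\ge1$.
\item If $k\ge2$ and $P$ is full, then $\C_P$ is a Griesmer code of minimum distance $d$.
\item If $k\ge2$ and $P$ is full, then $z(\C)\ge 1+b\,z(\C_P)$, where $b$ is the integer with $1\le b\le q$ and $b\equiv s_{k-2}\pmod q$.
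\end{enumerate}
\end{proposition}

\begin{proof}
The case $k=1$ is trivial, so let $k\geq2$. For every point $P$, the bound \eqref{griesmer} gives
\begin{equation*}
n-\mu(P)\ge g_q(k-1,d(\C_P))\ge g_q(k-1,d)=n-s_{k-1}.
\end{equation*}
Thus $\mu(P)\le s_{k-1}$. If $P$ is full, both inequalities are equalities. Since $g_q$ is strictly increasing in its second argument, part 2) follows. A full point exists because
$n\ge d\,\theta_k/q^{k-1}>(s_{k-1}-1)\theta_k$.

For part 3), note that $s_{k-1}=\lceil s_{k-2}/q\rceil$, so that $s_{k-2}=q(s_{k-1}-1)+b$. Each full point of $\C_P$ is the restriction of exactly $q$ points other than $P$. Their multiplicities in $\C$ are at most $s_{k-1}$ and add up to $s_{k-2}$. Hence at least $b$ of them are full. Distinct points of $\C_P$ give disjoint sets of points, and $P$ itself is full.
\end{proof}

\subsection{Weights as Reed--Muller codewords}

To the code $\C$ we attach the polynomial and the power series
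\begin{equation*}
F_\C(T)=\prod_{i=1}^n\bigl(1-\ell_i^{q-1}T\bigr),
\qquad
H_\C(T)=F_\C(T)^{-1}=\sum_{i\ge0}h_i(\C)\,T^i ,
\end{equation*}
both with coefficients in $R$. In each of them, the coefficient of $T^i$ is zero or homogeneous of degree $i(q-1)$. Evaluating the coefficients at $\x\in\F_q^k$ gives
\begin{equation}\label{eval}
F_\C(T)\big|_{\x}=(1-T)^{\wt_\C(\x)}.
\end{equation}
Thus $\x\mapsto\binom{\wt_\C(\x)}{i}\bmod p$ is a word of the generalized Reed--Muller code of order $i(q-1)$ in $k$ variables. We work with the polynomials themselves and never reduce them modulo $X_j^q-X_j$.

\begin{proposition}\label{div}
If $F_\C(T)\equiv1\pmod{T^{N+1}}$, then every weight of $\C$ is divisible by the least power of $p$ greater than $N$.
\end{proposition}

\begin{proof}
Write a nonzero weight as $p^jw$ with $p\nmid w$. In characteristic $p$,
\begin{equation*}
(1-T)^{p^jw}=(1-T^{p^j})^w=1-wT^{p^j}+\cdots .
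\end{equation*}
By \eqref{eval}, this forces $p^j>N$.
\end{proof}

\section{Auxiliary results}\label{auxiliary}

The first lemma is a classical property of the Dickson invariants.

\begin{lemma}\textnormal{\cite{Dickson}}\label{dickson}
With the product taken over all $\theta_k$ points,
\begin{equation*}
\prod_P\bigl(1-\ell_P^{q-1}T\bigr)\equiv1\pmod{T^{q^{k-1}}}.
\end{equation*}
\end{lemma}

\begin{proof}
The $q^k$ linear forms constitute an $\F_q$-subspace of $R$. Therefore
\begin{equation*}
\prod_{\ell}(Y-\ell)=Y\prod_P\bigl(Y^{q-1}-\ell_P^{q-1}\bigr)
\end{equation*}
is $q$-linearized, that is, it involves only the powers $Y^{q^j}$ with $0\le j\le k$. Hence the product in the statement involves only the powers $T^{\theta_k-\theta_j}$. The least positive exponent among these is $\theta_k-\theta_{k-1}=q^{k-1}$.
\end{proof}

Let $S$ be a new variable, and let $\sigma:R\to R[S]$ be the $\F_q$-algebra homomorphism with $\sigma(X_j)=X_j-SX_j^q$. Up to sign, it is the total Steenrod operation. Every linear form satisfies
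\begin{equation}\label{sigmaell}
\sigma(\ell)=\ell\,(1-S\ell^{q-1}).
\end{equation}
The next lemma is essentially due to Serre \cite{Serre}. We give a proof that covers every $q$.

\begin{lemma}\label{serre}
Let $f\in R$ be nonzero and homogeneous. If $f$ divides $\sigma(f)$ in $R[S]$, then $f$ is a constant times a product of linear forms.
\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $\F_q$, and let $Z\subseteq K^k$ be the zero set of $f$. We let polynomials in $K[Y]$ act on $K^k$ coordinatewise. By the hypotheses, $Z$ is mapped into itself by $cY$ and by $Y-cY^q$, for every $c\in K$.

We claim that $Z$ is mapped into itself by every $A(Y)=\sum_{i=0}^{r}\alpha_iY^{q^i}\in K[Y]$ with $\alpha_0\ne0$. We use induction on the degree. If $A$ has degree greater than one, then it is separable and has a root $\beta\ne0$. Put $A_1=Y-\beta^{1-q}Y^q$. Division of linearized polynomials gives $A=B(A_1(Y))+cY$ with $B$ linearized, and evaluation at $\beta$ gives $c=0$. The polynomial $B$ has smaller degree than $A$ and has linear coefficient $\alpha_0$. The claim follows.

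Suppose that the coordinates of some $\x\in Z$ are linearly independent over $\F_q$. Then their Moore determinant is nonzero, so the coordinatewise powers $\x,\x^q,\ldots,\x^{q^{k-1}}$ form a basis of $K^k$. By the claim, $Z$ contains every vector $\sum_{i<k}\alpha_i\x^{q^i}$ with $\alpha_0\neq0$. Thus $f$ vanishes on the complement of a hyperplane of $K^k$, contrary to $f\ne0$.

Consequently $\prod_P\ell_P$ vanishes on $Z$. By the Nullstellensatz, $f$ divides a power of this product, and unique factorization completes the proof.
\end{proof}

The last lemma shows that a long run of zero coefficients in $H_\C$ determines new coordinates for $\C$. The use of Steenrod operations to split a polynomial into linear factors comes from invariant theory and topology; compare \cite{AW}.

\begin{lemma}\label{split}
Let $\C$ be a linear code, and write $h_i=h_i(\C)$. Suppose that $h_m\ne0$ and that $h_i=0$ for $m<i\le qm$. Then there are nonzero linear forms $L_1,\ldots,L_m$ such that
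\begin{equation*}
E(T):=\sum_{i=0}^m h_iT^i=\prod_{j=1}^m\bigl(1-L_j^{q-1}T\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Over an algebraic closure of the fraction field of $R$, write $E(T)=\prod_{j=1}^m(1-v_jT)$. Each $v_j$ is nonzero. Consider the list
\begin{equation*}
(w_1,\ldots,w_{n+m})=(\ell_1^{q-1},\ldots,\ell_n^{q-1},v_1,\ldots,v_m).
\end{equation*}
Since $E\equiv H_\C\pmod{T^{qm+1}}$, we have
\begin{equation*}
\prod_{j}(1-w_jT)=F_\C(T)E(T)\equiv1\pmod{T^{qm+1}}.
\end{equation*}
So the elementary symmetric polynomials of degrees $1,\ldots,qm$ vanish on this list. By the fundamental theorem on symmetric polynomials, so does every symmetric polynomial with coefficients in $\F_p[S]$ that has degree at most $qm$ and no constant term.

Let $\varphi(Y)=Y(1-SY)^{q-1}$, which has degree $q$ in $Y$. For $1\le i\le m$, the $i$th elementary symmetric function of $\varphi(w_1),\ldots,\varphi(w_{n+m})$ is the value of such a symmetric polynomial. Therefore
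\begin{equation*}
\prod_j\bigl(1-\varphi(w_j)T\bigr)\equiv1\pmod{T^{m+1}}.
\end{equation*}
By \eqref{sigmaell}, $\varphi(\ell_i^{q-1})=\sigma(\ell_i^{q-1})$. Dividing by the first $n$ factors thus gives
\begin{equation*}
\prod_{j=1}^m\bigl(1-\varphi(v_j)T\bigr)\equiv\sum_{i\geq0}\sigma(h_i)T^i\pmod{T^{m+1}}.
\end{equation*}
Comparing the coefficients of $T^m$, we obtain
\begin{equation}\label{top}
\sigma(h_m)=(-1)^m\prod_{j=1}^m v_j(1-Sv_j)^{q-1}=h_m\,E(S)^{q-1}.
\end{equation}

As $E(S)\in R[S]$, Lemma~\ref{serre} shows that $h_m=c\prod_P\ell_P^{n_P}$ for some $c\in\F_q^*$ and integers $n_P\ge0$. Now \eqref{sigmaell} and \eqref{top} give
\begin{equation*}
\prod_{j=1}^m(1-v_jS)^{q-1}=\prod_P\bigl(1-\ell_P^{q-1}S\bigr)^{n_P}.
\end{equation*}
Comparing roots, we see that each $v_j$ equals $\ell_P^{q-1}$ for some $P$.
\end{proof}

\section{Proof of the main result}\label{mainresult}

\begin{proof}[Proof of Theorem~\ref{mainth}]
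Put $\varepsilon=D-d$. Since $0\leq\varepsilon\le aq^{t-2}$ and $aq^{t-1}<q^t$, we have
\begin{equation}\label{Delta}
\varepsilon<\Delta\le q^t\qquad\text{and}\qquad \Delta\mid D .
\end{equation}

Suppose first that $k\le t$. By Proposition~\ref{properties}, every multiplicity is at most the integer $D/q^{k-1}$. Append coordinates until every point has exactly this multiplicity. The new code has length $\theta_kD/q^{k-1}=g_q(k,D)$, and all its nonzero weights equal $D$, as required.

From now on, let $k\ge t+1$. We count full points in Step 1 and use them in Step 2 to show that a range of coefficients of $H_\C$ vanishes. Step 3 constructs a divisible extension of $\C$, and Step 4 determines its parameters.

{\bf Step 1.} For $i\le t$ we have $s_i=D/q^i-\lfloor\varepsilon/q^i\rfloor$. In particular $s_t=D/q^t$, and so $s_i=\lceil D/q^i\rceil$ for all $i\ge t$. Hence
\begin{equation}\label{lambda}
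g_q(j,D)-g_q(j,d)=\lambda:=\sum_{i=0}^{t}\left\lfloor\frac{\varepsilon}{q^i}\right\rfloor
\qquad\text{for every } j\ge t+1 .
\end{equation}
We have $(q-1)\lambda<aq^{t-1}$. This is clear if $\varepsilon=0$, and otherwise $(q-1)\lambda<q\varepsilon\le aq^{t-1}$. Let $N$ be the largest integer with $(q-1)N<aq^t$. Using $a\le q-1$, we get
\begin{equation}\label{N}
\lambda<q^{t-1},\qquad q\lambda\le N,\qquad aq^{t-1}\le N<q^t .
\end{equation}

Let $\B$ be any Griesmer code of minimum distance $d$. If $\dim\B=t+1$, then the integers $s_t-\mu(P)$ are nonnegative, and
\begin{equation}\label{deficit}
\sum_P\bigl(s_t-\mu(P)\bigr)=g_q(t+1,D)-g_q(t+1,d)=\lambda .
\end{equation}
So $z(\B)\ge\theta_{t+1}-\lambda>q^t$. If $\dim\B=t+2$, then part 3) of Proposition~\ref{properties} applies with $b=a$, and gives $z(\B)>aq^t$. In larger dimensions it applies with some $b\ge1$. By induction,
\begin{equation}\label{many}
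z(\B)>aq^t>(q-1)N\qquad\text{whenever }\dim\B\ge t+2 .
\end{equation}

{\bf Step 2.} We show that every Griesmer code $\B$ of minimum distance $d$ and dimension $j\ge t+1$ satisfies
\begin{equation}\label{vanish}
h_i(\B)=0\qquad\text{for }\lambda<i\le N .
\end{equation}

We use induction on $j$. For $j=t+1$, Lemma~\ref{dickson} gives
\begin{equation*}
H_\B(T)=\prod_P\bigl(1-\ell_P^{q-1}T\bigr)^{-\mu(P)}
\equiv\prod_P\bigl(1-\ell_P^{q-1}T\bigr)^{s_t-\mu(P)}\pmod{T^{q^t}} .
\end{equation*}
By \eqref{deficit}, the last product is a polynomial of degree $\lambda$ in $T$. Since $N<q^t$, this proves \eqref{vanish}.

Now let $j\ge t+2$ and $\lambda<i\le N$, and let $P$ be a full point of $\B$. After a linear change of variables, we may take $\ell_P=X_j$. Setting $X_j=0$ turns $F_\B$ into $F_{\B_P}$, because the factors belonging to $P$ become $1$. It therefore turns $h_i(\B)$ into $h_i(\B_P)$. By Proposition~\ref{properties} and the induction hypothesis, $h_i(\B_P)$ is the zero polynomial. Hence $\ell_P$ divides $h_i(\B)$.

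Thus $h_i(\B)$ is divisible by $z(\B)$ pairwise nonproportional linear forms. If it were nonzero, its degree would be $i(q-1)\le(q-1)N$, which is less than $z(\B)$ by \eqref{many}. This proves \eqref{vanish}.

{\bf Step 3.} Let $m$ be the largest integer with $0\le m\le\lambda$ and $h_m(\C)\ne0$. It exists because $h_0(\C)=1$. By \eqref{vanish}, $h_i(\C)=0$ for $m<i\le N$, and $qm\le N$ by \eqref{N}. Lemma~\ref{split} therefore provides linear forms $L_1,\ldots,L_m$ with
\begin{equation*}
\prod_{j=1}^m\bigl(1-L_j^{q-1}T\bigr)\equiv H_\C(T)\pmod{T^{N+1}}.
\end{equation*}
Let $\C'$ be the code defined by $\ell_1,\ldots,\ell_n,L_1,\ldots,L_m$. It has dimension $k$, and
\begin{equation*}
F_{\C'}(T)\equiv F_\C(T)H_\C(T)=1\pmod{T^{N+1}}.
\end{equation*}
Since $N\ge aq^{t-1}$, Proposition~\ref{div} shows that $\C'$ is $\Delta$-divisible.

{\bf Step 4.} The minimum distance $d'$ of $\C'$ is at least $d$, and $d>D-\Delta$ by \eqref{Delta}. Both $d'$ and $D$ are multiples of $\Delta$, so $d'\ge D$. By \eqref{griesmer} and \eqref{lambda},
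\begin{equation*}
g_q(k,D)\le g_q(k,d')\le n+m\le n+\lambda=g_q(k,D).
\end{equation*}
Equality holds throughout, so $d'=D$ and $m=\lambda$. Thus $\C'$ is a $\Delta$-divisible Griesmer code of minimum distance $D$, and deleting its last $\lambda$ coordinates gives $\C$. If $d=D$, then $\lambda=0$ and $\C'=\C$.
\end{proof}

\section{Conclusion and Remarks}\label{conclusion}

Theorem~\ref{mainth} settles Ward's conjecture. Together with \eqref{sharp}, it determines exactly which divisor of a Griesmer code with $q\mid d$ is forced by the lowest nonzero term in the $q$-adic expansion of $d$. It also reduces the classification of Griesmer codes in the range \eqref{window} to the study of punctured Griesmer codes of distance $D$. In particular, if there is no Griesmer code of dimension $k$ and distance $D$, then there is none of dimension $k$ for any $d$ in that range.

Some restriction on $D-d$ is necessary. For odd $q$, a conic gives a $[q+1,3,q-1]_q$ Griesmer code, whereas no $[q+2,3,q]_q$ code exists. Hence $aq^{t-2}$ cannot be replaced by $aq^{t-1}$ in \eqref{window}. We do not know the largest admissible range for each $q$, $t$ and $a$.

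\section{Appendix}\label{append}

Fix $t\ge1$ and $1\le a\le q-1$. We construct a Griesmer code of dimension $k=t+2$ and minimum distance $D=(q-a)(q-1)q^t$ that has a word of weight $D+\Delta$. Since $D\equiv aq^t\pmod{q^{t+1}}$, this code satisfies \eqref{sharp} by Theorem~\ref{mainth}. The description of such codes by rational sums of hyperplanes is taken from \cite{LV}. The planar configuration is modelled on the small words of the dual code of a plane that arise from linear blocking sets \cite{LSV}.

\begin{proof}
Let $p^j$ be the least power of $p$ greater than $a$, and put $r=q/p^j$, so that $\Delta=q^t/r$. We first find a nonnegative rational function $c$ on the projective plane $\mathrm{PG}(2,q)$ such that:
\begin{enumerate}
\item[(i)] the sum of all values of $c$ is $q-a$;
\item[(ii)] the sum of $c$ over each line is an integer;
\item[(iii)] $c$ takes both values $0$ and $1/r$.
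\end{enumerate}

\emph{Case 1:} $j=h$. Then $r=1$, and we take the indicator function of any $q-a$ elements of the plane.

\emph{Case 2:} $j<h$. Choose an $\F_p$-subspace $W_0\subseteq\F_q$ of dimension $j+1$, and put $W=\{(w,w^p):w\in W_0\}$. Let $U=W^\perp\subseteq\F_q^2$, with respect to the form $\mathrm{Tr}_{\F_q/\F_p}(u_1w_1+u_2w_2)$. Then $|U|=rq/p$.

A direction of the affine plane $\F_q^2$ is a one-dimensional $\F_q$-subspace $L$. Call it \emph{light} if $U+L=\F_q^2$, or equivalently if $W\cap L^\perp=\{0\}$. The map $L\mapsto L^\perp$ permutes the directions. The slope $w^{p-1}$ of $(w,w^p)$ determines $w\neq0$ up to a factor in $\F_p^*$, so $W$ meets exactly $(p^{j+1}-1)/(p-1)$ directions nontrivially. The number of light directions is therefore
\begin{equation*}
M=q-p\,\frac{p^j-1}{p-1}.
\end{equation*}
An affine line with a light direction meets $U$ in exactly $r/p$ elements. Any other affine line meets $U$ in a multiple of $r$ elements.

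Let $c$ equal $1/r$ on $U$, equal $(p-1)/p$ at the light directions on the line at infinity, and vanish elsewhere. Its sum is $1$ over an affine line with a light direction, and an integer over any other affine line. Over the line at infinity its sum is $(p-1)M/p$, also an integer. The sum of all its values is
\begin{equation*}
\frac qp+\frac{(p-1)M}{p}=q-(p^j-1).
\end{equation*}
Adding the nonnegative integer $p^j-1-a$ to one value at infinity gives (i)--(iii).

In both cases, regard $c$ as a function on the one-dimensional subspaces $\langle\y\rangle$ of $\F_q^k$, supported in a fixed three-dimensional subspace. Give each point $P$ the multiplicity
\begin{equation*}
\mu(P)=\sum_{\langle\y\rangle:\ \ell_P(\y)\ne0}c(\langle\y\rangle).
\end{equation*}
The kernel of $\ell_P$ contains the supporting plane or meets it in a line. So $\mu(P)$ is a nonnegative integer by (i) and (ii). Let $\C$ be the code with these multiplicities.

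For $\y\neq\mathbf 0$ there are $q^{t+1}$ points $P$ with $\ell_P(\y)\ne0$. Hence $\C$ has length $(q-a)q^{t+1}$. If $\x$ and $\y$ are linearly independent, then $(q-1)q^t$ of these points also satisfy $\ell_P(\x)\ne0$. It follows that, for every $\x\ne\mathbf0$,
\begin{equation*}
\wt_\C(\x)=(q-a)(q-1)q^t+c(\langle\x\rangle)\,q^t=D+c(\langle\x\rangle)\,q^t .
\end{equation*}
Thus $\C$ has dimension $k$. By (iii), it has minimum distance $D$ and a word of weight $D+\Delta$. Finally,
\begin{equation*}
g_q(t+2,D)=(q-a)(q^{t+1}-1)+\left\lceil\frac{(q-a)(q-1)}{q}\right\rceil=(q-a)q^{t+1},
\end{equation*}
so $\C$ is a Griesmer code.
\end{proof}

\end{document}
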